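\documentclass[12pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{mainthm}{Main theorem}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ntt}[equation]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ind}{ind}

\title[Jordan constants of $p$-subgroups of Cremona groups]{Euler characteristics and Jordan constants of $p$-subgroups of Cremona groups}
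\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Jordan constant of the finite $p$-subgroups of the Cremona group of rank $n$ for all primes $p>n/2+1$. It was known to be $1$ for $p>n+1$. We show that it equals $p$ for $n/2+1<p\le n+1$, and that it is larger than $p$ for all smaller primes.

In the same range we describe the commutator subgroups of the non-abelian $p$-subgroups and give the optimal bound for the number of their generators. For $p=n+1$ all these groups have maximal class.

For an arbitrary prime $p$ we bound the Jordan constant by $p^{m(m+1)/2}$, where $m=\lfloor n/(p-1)\rfloor$. All upper bounds hold for groups of birational transformations of rationally connected varieties. They come from an inequality for central characters, which rests on the fact that the Euler characteristic of the structure sheaf is invertible.
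\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the finite $p$-groups which act on rationally connected varieties of a given dimension, and the question how far they can be from abelian groups.

\begin{ntt}[The Jordan property]
By a theorem of Jordan, a finite subgroup of $\GL_n(\cc)$ has an abelian subgroup whose index is bounded in terms of $n$. Serre proved the analogous statement for the plane Cremona group in \cite{Se09} and asked about the groups $\Cr_n=\Bir(\mathbb{P}^n_\cc)$ in general. Prokhorov and Shramov \cite{PS16} deduced a positive answer, for all rationally connected varieties, from the boundedness of Fano varieties. The latter was then proved by Birkar \cite{Bi21}.

This proof does not produce the constants. They can be extracted from the classification in dimension $2$ (see \cite{DI09}), and in dimension $3$ they were studied in \cite{PS17} by a detailed analysis of Fano threefolds. No such classification is available in higher dimensions.
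\end{ntt}

\begin{ntt}[Finite $p$-subgroups]
The question has a natural version at each prime $p$. Let $J_p(n)$ be the least number such that every finite $p$-subgroup of $\Cr_n$ has an abelian subgroup of index at most $J_p(n)$.

\begin{problem}
Determine $J_p(n)$.
\end{problem}

Prokhorov and Shramov showed in \cite{PS18} that $J_p(3)=1$ for $p\ge 17$. Using a fixed point theorem of Haution \cite{Ha19}, Xu proved in \cite{Xu20} that $J_p(n)=1$ whenever $p>n+1$. Koll\'ar and Zhuang \cite{KZ24} bounded the rank of the abelian $p$-subgroups by $pn/(p-1)$, and Loginov \cite{Lo22} showed that a $3$-group acting faithfully on a rationally connected threefold is generated by four elements. To our knowledge, $J_p(n)$ has not been computed for any $n\ge 4$ and any prime $p\le n+1$, that is, for any prime at which non-abelian groups occur.

Our main result solves the problem for all primes $p>n/2+1$.

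\begin{mainthm}
Let $X$ be a rationally connected complex variety of dimension $n$, let $P\subset\Bir(X)$ be a finite $p$-group, and put $m=\lfloor n/(p-1)\rfloor$.
\begin{enumerate}
\item The group $P$ has an abelian subgroup of index at most $p^{m(m+1)/2}$.
\item We have $J_p(n)=p$ if and only if $n/2+1<p\le n+1$.
\item Assume that $n/2+1<p\le n+1$ and that $P$ is not abelian. Then $P$ is generated by $n-p+3$ elements, and this bound is attained in $\Cr_n$. If $p=n+1$, then $P$ has maximal class.
\end{enumerate}
\end{mainthm}

These statements are contained in Theorem~\ref{th:upper}, Corollary~\ref{cor:exact} and Theorem~\ref{th:structure}. For example, every finite $3$-subgroup of $\Cr_3$ has an abelian subgroup of index at most $3$, and every finite $5$-subgroup of $\Cr_7$ has one of index at most $5$. A subgroup of index $p$ in a $p$-group is normal, so in this range it does not matter whether the abelian subgroup is required to be normal.

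We do not solve the problem for the primes $p\le n/2+1$. For them we obtain the estimates
$$p^m\cdot(m!)_p\le J_p(n)\le p^{m(m+1)/2},$$
where $(m!)_p$ is the $p$-part of $m!$, and these coincide only for $p=n=2$.
\end{ntt}

\begin{ntt}[Central characters and Euler characteristics]
The proof of Xu's theorem finds a fixed point of $P$ and looks at the tangent space. For $p\le n+1$ there may be no fixed point. Instead, we divide the variety by a central subgroup $C$ of $P$. The quotient is again rationally connected, and every character of $C$ gives an equivariant line bundle on it. The Euler characteristic of this bundle is a multiple of the least degree of a representation of $P$ with the given central character. On the other hand, the Euler characteristic of the trivial bundle is $1$.

Comparing the two, we prove in Theorem~\ref{th:inequality} that
$$n\ge (p-1)(r+j-1)$$
as soon as there is a group of central characters of rank $r$ whose non-trivial elements occur only in representations of degree at least $p^j$. We apply this inequality along a chain of subgroups of $P$ until we reach an abelian one. The inequality is itself optimal in many cases. In Proposition~\ref{prop:heisenberg} we use it to find the least $n$ for which the Heisenberg group over $\ff_{p^f}$ embeds into $\Cr_n$, provided that $p\ge 2f-1$ is odd.

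Several ingredients come from earlier work. Minimal degrees of representations with a given central character, and bases of characters adapted to these degrees, were used by Karpenko and Merkurjev \cite{KM08} to compute the essential dimension of $p$-groups. Passing from divisibility of Chern numbers to divisibility of the Euler characteristic through the Todd denominators is a standard argument; compare \cite{ELW15}, \cite{Ha19} and \cite{KZ24}. The formula for eigensheaves in Section~\ref{sec:structure} belongs to the theory of abelian covers \cite{Pa91}, and the counting argument there is of Chevalley--Warning type.
\end{ntt}

\section{Definitions and notation}\label{sec:notation}

All varieties are irreducible and defined over $\cc$, and all representations are complex and finite-dimensional. We fix a prime $p$ and an integer $n\ge 1$, and we put
$$m=\lfloor n/(p-1)\rfloor.$$

All $p$-groups are finite. We write $H'$ for the commutator subgroup of a group $H$ and $Z(H)$ for its centre. The rank of an abelian $p$-group is the least number of its generators. The character group $C^*$ of a finite abelian group $C$ is written additively. A group of order $p^{k+2}$, $k\ge 1$, has {\it maximal class} if its nilpotency class is $k+1$.

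We call a variety {\it acyclic} if it has a smooth projective model $X$ with $H^i(X,\OO_X)=0$ for all $i>0$. By Hodge symmetry this means that $X$ has no non-zero holomorphic forms of positive degree, so the condition does not depend on the model. Rationally connected varieties are acyclic \cite[IV.3.8]{Ko96}.

We say that a finite group {\it acts in dimension $n$} if it embeds into $\Bir(X)$ for some acyclic variety $X$ of dimension $n$. All our upper bounds are proved for such groups.

\section{Line bundles attached to central characters}\label{sec:bundles}

\begin{ntt}[Subgroups and quotients]
The class of groups which we have just defined is suitable for induction.

\begin{lem}\label{lem:sections}
If a finite group $H$ acts in dimension $n$, then so do its subgroups and its quotients.
\end{lem}
\begin{proof}
The statement about subgroups is clear. Let $H$ act faithfully on $K=\cc(X)$, where $X$ is acyclic, and let $N$ be a normal subgroup. Then $H/N$ acts faithfully on $K^N$. A non-zero holomorphic form on a smooth projective model of $K^N$ pulls back to a non-zero holomorphic form on a smooth projective model of $K$. Hence the models of $K^N$ are acyclic.
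\end{proof}
\end{ntt}

\begin{ntt}[The index of a central character]
Let $H$ be a $p$-group, let $C\subset Z(H)$ be a subgroup and let $\psi\in C^*$. We say that a representation of $H$ has {\it weight} $\psi$ if $C$ acts on it through $\psi$. For instance, the representation induced from $\psi$ has this weight.

\begin{dfn}
The {\it index} $\ind(\psi)$ is the least degree of a non-zero representation of $H$ of weight $\psi$.
\end{dfn}

The degrees of the irreducible representations of $H$ are powers of $p$. Therefore $\ind(\psi)$ is a power of $p$, and it divides the degree of every representation of weight $\psi$. If $\psi$ is non-trivial on $C\cap H'$, then $\ind(\psi)\ge p$.

Now let $H$ act on a projective variety $Y$ in such a way that $C$ acts trivially. An $H$-equivariant vector bundle $E$ on $Y$ has weight $\psi$ if $C$ acts on its local sections through $\psi$. In this case the groups $H^i(Y,E)$ are representations of $H$ of weight $\psi$, and so
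\begin{equation}\label{eq:div}
\chi(Y,E)\equiv 0 \mod \ind(\psi).
\end{equation}
Weights add under tensor products. If $Y$ is smooth, then its tangent bundle $T_Y$ has weight $0$, and so does $\OO_Y(D)$ for every $H$-invariant divisor $D$.
\end{ntt}

\begin{ntt}[Eigensheaves]
The next lemma supplies line bundles of all weights.

\begin{lem}\label{lem:model}
Let $H$ be a $p$-group acting in dimension $n$ and let $C\subset Z(H)$. There exist a smooth projective acyclic variety $Y$ of dimension $n$ with a regular action of $H/C$ and a finite $H$-equivariant Galois cover $\pi\colon\widetilde X\to Y$ with group $C$, where $\widetilde X$ is normal, such that
$$\pi_*\OO_{\widetilde X}=\bigoplus_{\psi\in C^*}L_\psi$$
with $H$-equivariant line bundles $L_\psi$ of weight $\psi$. Moreover, $L_0=\OO_Y$, $\chi(Y,L_0)=1$, and $\chi(Y,L_\psi)=0$ for $\psi\ne 0$.
\end{lem}
\begin{proof}
Let $H$ act faithfully on the function field $K$ of an acyclic variety of dimension $n$. Choose a projective model of $K^H$, and let $Y_0$ and $X_0$ be its normalizations in $K^C$ and in $K$. The group $H$ acts regularly on both of them. Let $B\subset Y_0$ be the union of the singular locus of $Y_0$ and the locus over which $X_0\to Y_0$ is not \'etale.

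By equivariant resolution of singularities (see \cite[Chapter~3]{Ko07}) there is an equivariant projective birational morphism $Y\to Y_0$ such that $Y$ is smooth and the preimage of $B$ is a divisor with simple normal crossings. Let $\widetilde X$ be the normalization of $Y$ in $K$. As in the proof of Lemma~\ref{lem:sections}, the variety $Y$ is acyclic.

Let $L_\psi$ be the eigensheaves of $C$ in $\pi_*\OO_{\widetilde X}$. They have rank one because $K/K^C$ is Galois with group $C$, and they are reflexive because $\widetilde X$ is normal. Since $Y$ is smooth, they are invertible. Since $C$ is central, they are stable under $H$.

The cover $\pi$ is \'etale outside a divisor with simple normal crossings. By Abhyankar's lemma $\widetilde X$ has only quotient singularities, and these are rational \cite[Proposition~5.15]{KoM98}. Therefore $H^i(\widetilde X,\OO_{\widetilde X})=0$ for $i>0$, while $H^0(\widetilde X,\OO_{\widetilde X})=\cc$. It follows that all cohomology groups of $L_\psi$ vanish for $\psi\ne 0$.
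\end{proof}
\end{ntt}

\begin{ntt}[Riemann--Roch]\label{sec:RR}
Let $Y$ be a smooth projective variety of dimension $n$. For $\xi\in K^0(Y)$ the Hirzebruch--Riemann--Roch theorem gives
$$\chi(Y,\xi)=\int_Y\ch(\xi)\td(T_Y).$$
We use the following facts together with this formula.

First, the component $\td_d$ of degree $d$ of the Todd class is a universal polynomial in Chern classes, and the polynomial $p^{\lfloor d/(p-1)\rfloor}\td_d$ has coefficients in $\zz_{(p)}$; see \cite[Lemma~1.7.3]{Hi66}.

Secondly, for $1\le k\le n$ let
$$\gamma_k=\sum_{i=0}^k(-1)^{k-i}\binom{n-i}{k-i}[\Lambda^iT_Y]\in K^0(Y).$$
If $t_1,\ldots,t_n$ are the Chern roots of $T_Y$, then $\ch(\gamma_k)$ is the $k$-th elementary symmetric polynomial in $e^{t_1}-1,\ldots,e^{t_n}-1$. Thus $\ch(\gamma_k)$ equals $c_k(T_Y)$ plus terms of higher degree.
\end{ntt}

\section{An inequality for central characters}\label{sec:inequality}

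\begin{thm}\label{th:inequality}
Let $H$ be a $p$-group acting in dimension $n$ and let $C\subset Z(H)$. Let $\Psi\subset C^*$ be an elementary abelian subgroup of rank $r\ge 1$. Assume that for some $j\ge 1$ we have $\ind(\psi)\ge p^j$ for all non-zero $\psi\in\Psi$. Then
$$r+j-1\le m.$$
\end{thm}
\begin{proof}
Take $Y$ as in Lemma~\ref{lem:model} and choose a basis $\psi_1,\ldots,\psi_r$ of $\Psi$. Write $L_i=L_{\psi_i}$ and $x_i=c_1(L_i)$. Put
$$\eta=\prod_{i=2}^r\big(1-[L_i^{-1}]\big)^{p-1}\in K^0(Y),\qquad d=n-(r-1)(p-1).$$
For $r=1$ the product is empty and $\eta=1$. We compute $\chi(Y,\eta)$ in two ways.

\medskip

{\bf The Euler characteristic is invertible.}
Expanding the product, we write $\eta$ as an integral combination of the line bundles $L_2^{-a_2}\otimes\ldots\otimes L_r^{-a_r}$ with $0\le a_i\le p-1$. The term with $a_2=\ldots=a_r=0$ is $\OO_Y$ and has coefficient $1$. The weight of every other term is a non-zero element of $\Psi$. By~\eqref{eq:div} we get
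\begin{equation}\label{eq:unit}
\chi(Y,\eta)\equiv\chi(Y,\OO_Y)=1\mod p.
\end{equation}

\medskip

{\bf Chern numbers are divisible by $p^j$.}
Let
$$\mu=\prod_{i=2}^rx_i^{a_i}\cdot\prod_{k=1}^nc_k(T_Y)^{b_k}$$
be a monomial of degree $n$. Note that $x_1$ does not occur in it. Consider the class
$$\xi=[L_1]\cdot\prod_{i=2}^r\big([L_i]-1\big)^{a_i}\cdot\prod_{k=1}^n\gamma_k^{b_k}.$$
By Section~\ref{sec:RR}, $\ch(\xi)$ equals $\mu$ plus terms of higher degree. The latter vanish since $\dim Y=n$. Hence $\int_Y\mu=\chi(Y,\xi)$.

The class $\xi$ is an integral combination of equivariant bundles whose weights have the form $\psi_1+u_2\psi_2+\ldots+u_r\psi_r$ with $u_i\in\zz$. All these weights are non-zero elements of $\Psi$. By~\eqref{eq:div} we get
\begin{equation}\label{eq:chern}
\int_Y\mu\equiv 0\mod p^j.
\end{equation}

\medskip

{\bf Comparison.}
Let $N=\bigoplus_{i=2}^rL_i^{\oplus(p-1)}$. Since $\td(L_i)=x_i/(1-e^{-x_i})$, we have
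$$\ch(\eta)=(x_2\cdots x_r)^{p-1}\td(N)^{-1}.$$
If $d<0$, then $\ch(\eta)=0$, which contradicts~\eqref{eq:unit}. So $d\ge 0$, and
$$\chi(Y,\eta)=\int_Y(x_2\cdots x_r)^{p-1}\td_d\big([T_Y]-[N]\big).$$
The Chern classes of $[T_Y]-[N]$ are integral polynomials in $x_2,\ldots,x_r$ and the classes $c_k(T_Y)$. By Section~\ref{sec:RR} the number $p^{\lfloor d/(p-1)\rfloor}\chi(Y,\eta)$ is therefore a $\zz_{(p)}$-linear combination of numbers $\int_Y\mu$ as above. Now~\eqref{eq:unit} and~\eqref{eq:chern} give
$$j\le\lfloor d/(p-1)\rfloor=m-r+1.\qedhere$$
\end{proof}

For a $p$-group $H$ we put
$$C(H)=\{z\in Z(H)\cap H'\mid z^p=1\}.$$

\begin{cor}\label{cor:rank}
If a $p$-group $H$ acts in dimension $n$, then $C(H)$ has rank at most $m$.
\end{cor}
\begin{proof}
We may assume that $C(H)\ne 1$. Every non-zero character of $C(H)$ has index at least $p$, so Theorem~\ref{th:inequality} applies with $\Psi=C(H)^*$ and $j=1$.
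\end{proof}

\begin{rem}
If $H$ is not abelian, then $C(H)\ne 1$. Thus for $m=0$ the corollary recovers Xu's theorem that $p$-subgroups are abelian for $p>n+1$.
\end{rem}

\section{Bounds on Jordan constants}\label{sec:bounds}

\begin{ntt}[The upper bound]
We measure the failure of commutativity by the following invariant.

\begin{dfn}
The {\it depth} of a $p$-group $H$ is the least $j\ge 0$ such that $H$ has a representation which is faithful on $H'$ and whose irreducible constituents all have degree at most $p^j$.
\end{dfn}

A group has depth $0$ if and only if it is abelian.

Every non-trivial normal subgroup of a $p$-group contains a central element of order $p$. Hence a representation of $H$ is faithful on $H'$ if and only if it is faithful on $C(H)$. Equivalently, the weights of its irreducible constituents with respect to $C(H)$ span the $\ff_p$-vector space $C(H)^*$. So the depth of $H$ is the least $j$ such that $C(H)^*$ is spanned by characters of index at most $p^j$.

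\begin{lem}\label{lem:step}
Let $H$ be a $p$-group of depth $j\ge 1$ acting in dimension $n$. Then $j\le m$, and $H$ has a subgroup of index at most $p^{m-j+1}$ and of depth at most $j-1$.
\end{lem}
\begin{proof}
Write $C=C(H)$. Let $S\subset C^*$ be the span of the characters of index at most $p^{j-1}$. Since the depth is $j$, we have $S\ne C^*$, and there are characters $\psi_1,\ldots,\psi_r$ of index $p^j$ whose images form a basis of $C^*/S$.

A non-zero linear combination of $\psi_1,\ldots,\psi_r$ does not lie in $S$, so its index is at least $p^j$. By Theorem~\ref{th:inequality} we have $1\le r\le m-j+1$. In particular, $j\le m$.

For each $i$ choose an irreducible representation $V_i$ of $H$ of weight $\psi_i$ and of degree $p^j$. Choose also a sum $V_0$ of irreducible representations of degree at most $p^{j-1}$ whose weights span $S$. The representation $V=V_0\oplus V_1\oplus\ldots\oplus V_r$ is faithful on $H'$.

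Every irreducible representation of a $p$-group is induced from a one-dimensional representation of a subgroup \cite[\S8.5]{Se77}. Since $j\ge 1$, it follows that for $1\le i\le r$ the representation $V_i$ is induced from a subgroup $H_i$ of index $p$. This subgroup is normal, so the restriction of $V_i$ to $H_i$ is a sum of $p$ representations of degree $p^{j-1}$.

Let $H_0=H_1\cap\ldots\cap H_r$. Its index in $H$ is at most $p^r\le p^{m-j+1}$. The restriction of $V$ to $H_0$ is faithful on $H_0'\subset H'$, and all its irreducible constituents have degree at most $p^{j-1}$. Hence $H_0$ has depth at most $j-1$.
\end{proof}

\begin{thm}\label{th:upper}
Every $p$-group acting in dimension $n$ has an abelian subgroup of index at most $p^{m(m+1)/2}$.
\end{thm}
\begin{proof}
Subgroups again act in dimension $n$, so we can apply Lemma~\ref{lem:step} repeatedly until we arrive at a subgroup of depth $0$. The positive depths which occur on the way are distinct integers between $1$ and $m$. Therefore the index of the last subgroup is at most $\prod_{j=1}^mp^{m-j+1}=p^{m(m+1)/2}$.
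\end{proof}
\end{ntt}

\begin{ntt}[The lower bound]\label{sec:tori}
The lower bound comes from the standard actions on tori. Let $\zeta$ be a primitive $p$-th root of unity and let $\mu_p=\langle\zeta\rangle$. Let $T$ be the torus with cocharacter lattice $\zz[\zeta]$. It has dimension $p-1$, and $\mu_p$ acts on it by multiplication in the lattice. The group $T\rtimes\mu_p$ acts faithfully on the rational variety $T$.

\begin{prop}\label{prop:lower}
We have $J_p(n)\ge p^m\cdot(m!)_p$.
\end{prop}
\begin{proof}
Let $W$ be a Sylow $p$-subgroup of the wreath product $\mu_p\wr S_m$. It has order $p^m\cdot(m!)_p$ and acts faithfully on the lattice $\Lambda=\zz[\zeta]^m$. Let $A_k\simeq\Lambda/p^k\Lambda$ be the $p^k$-torsion subgroup of $T^m$. The group $A_k\rtimes W$ acts faithfully on $T^m\times\mathbb{A}^{n-m(p-1)}$, and so it embeds into $\Cr_n$.

For $1\ne w\in W$ the endomorphism $w-1$ of $\Lambda$ is non-zero, so the order of $(w-1)A_k$ tends to infinity with $k$. Choose $k$ such that all these orders are at least $|W|$. An abelian subgroup of $A_k\rtimes W$ is either contained in $A_k$, or its intersection with $A_k$ lies in the kernel of some $w-1$ with $w\ne 1$. In both cases its index is at least $|W|$.
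\end{proof}

\begin{cor}\label{cor:exact}
We have $J_p(n)=1$ for $p>n+1$ and $J_p(n)=p$ for $n/2+1<p\le n+1$. For $p\le n/2+1$ we have $J_p(n)\ge p^2$.
\end{cor}
\begin{proof}
The three cases are $m=0$, $m=1$ and $m\ge 2$. Apply Theorem~\ref{th:upper} and Proposition~\ref{prop:lower}.
\end{proof}

\begin{rem}
The two bounds also agree for $p=n=2$, where they give $8$. For $m=2$ and odd $p$ they show that $J_p(n)$ is $p^2$ or $p^3$, and we do not know which value is correct. The number $p^m\cdot(m!)_p$ is Minkowski's bound for the order of a $p$-subgroup of $\GL_n(\qq)$. We know of no case in which $J_p(n)$ exceeds it.
\end{rem}
\end{ntt}

\section{Non-abelian $p$-subgroups for $p>n/2+1$}\label{sec:structure}

In this section we look more closely at the case $m=1$. Besides the divisibility~\eqref{eq:div} we now use the vanishing of $\chi(Y,L_\psi)$ from Lemma~\ref{lem:model}.

\begin{thm}\label{th:structure}
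Let $p-1\le n<2(p-1)$ and let $P$ be a non-abelian $p$-group acting in dimension $n$. Then $P$ has an abelian subgroup $A$ of index $p$, and the following statements hold.
\begin{enumerate}
\item We have $P'\simeq\zz[\zeta]/(\zeta-1)^k$ for some $k\ge 1$, where a generator of $P/A$ acts as $\zeta$. The nilpotency class of $P$ is $k+1$.
\item The group $P$ is generated by $n-p+3$ elements.
\item If $n=p-1$, then $P/P'\simeq(\zz/p)^2$ and $P$ has maximal class.
\end{enumerate}
For every $k\ge 1$ there is a subgroup of $\Cr_n$ with this value of $k$ which needs $n-p+3$ generators.
\end{thm}

We first prove a proposition about groups whose commutator subgroup has order $p$.

\begin{prop}\label{prop:radical}
Let $p-1\le n<2(p-1)$ and let $H$ be a $p$-group with $|H'|=p$ acting in dimension $n$. Then $H/Z(H)\simeq(\zz/p)^2$, and the group $Z(H)/H'$ has rank at most $n-p+1$.
\end{prop}
\begin{proof}
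The subgroup $H'$ is central. The commutator defines a non-degenerate alternating pairing on $H/Z(H)$ with values in $H'$, so $H/Z(H)\simeq(\zz/p)^{2j}$ for some $j\ge 1$. Every $h\notin Z(H)$ is conjugate to all elements of $hH'$. Therefore the character of an irreducible representation which is non-trivial on $H'$ vanishes outside $Z(H)$, and by the orthogonality relations its degree is $p^j$. Theorem~\ref{th:inequality} for the central subgroup $H'$ gives $j\le m=1$. This proves the first claim.

Put $e=n-p+1$, so that $0\le e\le p-2$. Let $\rho$ be the rank of $Z(H)/H'$, and let $C\subset Z(H)$ be the preimage of the $p$-torsion subgroup of $Z(H)/H'$. The characters of $C$ which are trivial on $H'$ form an $\ff_p$-vector space of dimension $\rho$. Choose a basis $\psi_1,\ldots,\psi_\rho$ of this space, and choose a character $\theta\in C^*$ which is non-trivial on $H'$. Take $Y$ and $L_\psi$ as in Lemma~\ref{lem:model}. For $a$ in the box $\mathcal{B}=\{0,\ldots,p-1\}^\rho$ write $\psi_a=\sum_ia_i\psi_i$.

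\medskip

{\bf A formula for the eigensheaves.}
Let $D$ be a prime divisor on $Y$. If $f\in\cc(\widetilde X)^\times$ is an eigenfunction of weight $\psi_a$, then $f^p\in\cc(Y)$, and we put $v_D(f)=\frac1p\,\mathrm{ord}_D(f^p)$. The function $f$ generates $L_{\psi_a}$ at the generic point of $D$ if and only if $0\le v_D(f)<1$.

Let $f_i$ be such a generator of $L_{\psi_i}$ and write $v_D(f_i)=w_i(D)/p$. The vector $w(D)=(w_1(D),\ldots,w_\rho(D))$ lies in $\mathcal{B}$. It vanishes for all but finitely many $D$, and it depends only on the $H$-orbit of $D$, since the sheaves $L_{\psi_i}$ are stable under $H$.

Let $D_1,\ldots,D_s$ be the sums over those orbits of prime divisors on which $w$ is non-zero, and let $w^1,\ldots,w^s$ be the corresponding vectors. For $a\in\zz^\rho$ and $b\in\zz^s$ put
$$M(a,b)=\bigotimes_{i=1}^\rho L_{\psi_i}^{a_i}\otimes\OO_Y\Big(\sum_{l=1}^sb_lD_l\Big).$$
This is an equivariant line bundle whose weight is trivial on $H'$. For $a\in\mathcal{B}$ we have $v_D(\prod_if_i^{a_i})=a\cdot w(D)/p$. Hence the multiplication map $\bigotimes_iL_{\psi_i}^{a_i}\to L_{\psi_a}$ vanishes along $D$ to order $\lfloor a\cdot w(D)/p\rfloor$, and so
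\begin{equation}\label{eq:eigen}
L_{\psi_a}\simeq M\big(a,\lfloor a\cdot w^1/p\rfloor,\ldots,\lfloor a\cdot w^s/p\rfloor\big).
\end{equation}

\medskip

{\bf A polynomial of small degree.}
Define
$$g(a,b)=\chi\Big(Y,\,[M(a,b)]\cdot\big(1-[L_\theta^{-1}]\big)^{p-1}\Big).$$
The Chern character of the second factor has no terms of degree less than $p-1$. By the Riemann--Roch theorem $g$ is a polynomial in $(a,b)$ of total degree at most $e$. It takes integer values, so it is an integral combination of products of binomial coefficients of total degree at most $e$. Since $e<p$, its coefficients lie in $\zz_{(p)}$. In particular, the residue of $g(a,b)$ modulo $p$ depends only on the residues of $a$ and $b$.

For $1\le t\le p-1$ the weight of $M(a,b)\otimes L_\theta^{-t}$ is non-trivial on $H'$. Therefore~\eqref{eq:div} gives
\begin{equation}\label{eq:g}
g(a,b)\equiv\chi\big(Y,M(a,b)\big)\mod p.
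\end{equation}

\medskip

{\bf Counting.}
Consider the polynomial
$$h(a)=g\Big(a,\binom{a\cdot w^1}{p},\ldots,\binom{a\cdot w^s}{p}\Big).$$
It takes integer values and has degree at most $pe$. By Lucas' theorem $\binom Np\equiv\lfloor N/p\rfloor \bmod p$ for all $N\ge 0$. So~\eqref{eq:eigen} and~\eqref{eq:g} show that $h(a)\equiv\chi(Y,L_{\psi_a})\bmod p$ for $a\in\mathcal{B}$. By Lemma~\ref{lem:model} this residue is $1$ for $a=0$ and $0$ for all other $a\in\mathcal{B}$. Consequently,
$$\sum_{a\in\mathcal{B}}\ \prod_{i=1}^\rho(-1)^{a_i}\binom{p-1}{a_i}\cdot h(a)\equiv 1\mod p.$$
Up to sign, the left-hand side is a finite difference of $h$ of total order $\rho(p-1)$. Such a difference vanishes on all polynomials of smaller degree. Hence
$$\rho(p-1)\le pe=e(p-1)+e<(e+1)(p-1),$$
and $\rho\le e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
The subgroup $A$ exists by Theorem~\ref{th:upper}, and it is normal. We write it additively. Fix $\sigma\in P\setminus A$. It acts on $A$ by conjugation, and $\sigma^p$ acts trivially.

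(1) The subgroup $(\sigma-1)A$ consists of commutators. It is normal, and the quotient by it is abelian. Hence $P'=(\sigma-1)A$. This group is annihilated by $1+\sigma+\ldots+\sigma^{p-1}$, so it is a $\zz[\zeta]$-module with $\zeta$ acting as $\sigma$. Its order is a power of $p$, so it is a direct sum of modules of the form $\zz[\zeta]/(\zeta-1)^{k}$.

The kernel of $\sigma-1$ on $P'$ is $P'\cap Z(P)$. It is elementary abelian, so it equals $C(P)$, and its rank is the number of summands. By Corollary~\ref{cor:rank} there is only one summand. Since $A$ centralizes $P'$, the further terms of the lower central series of $P$ are the groups $(\sigma-1)^iP'$. Thus the class of $P$ is $k+1$.

(2) Let $H=P/(\sigma-1)P'$. By (1) we have $|H'|=p$, and $H$ acts in dimension $n$ by Lemma~\ref{lem:sections}. There is an exact sequence
\begin{equation}\label{eq:seq}
1\to Z(H)/H'\to P/P'\to H/Z(H)\to 1.
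\end{equation}
By Proposition~\ref{prop:radical} the group $P/P'$ has rank at most $n-p+3$. By the Burnside basis theorem $P$ is generated by the same number of elements.

(3) For $n=p-1$ Proposition~\ref{prop:radical} says that $Z(H)/H'$ is trivial, so~\eqref{eq:seq} gives $P/P'\simeq(\zz/p)^2$. Then $P$ has order $p^{k+2}$ and class $k+1$.

Finally, let $T$ be the torus from Section~\ref{sec:tori}. The kernel $B_k$ of $(\zeta-1)^{k+1}$ on $T$ is isomorphic to $\zz[\zeta]/(\zeta-1)^{k+1}$. The group $P_k=B_k\rtimes\mu_p$ has commutator subgroup isomorphic to $\zz[\zeta]/(\zeta-1)^k$ and abelianization $(\zz/p)^2$. The group $P_k\times\mu_p^{n-p+1}$ acts faithfully on $T\times\mathbb{A}^{n-p+1}$ and needs $n-p+3$ generators.
\end{proof}

\section{Heisenberg groups over finite fields}\label{sec:heisenberg}

We conclude with examples in which Theorem~\ref{th:inequality} is optimal for large values of both $r$ and $j$. For a commutative ring $R$ we write the group $\UT_3(R)$ of upper unitriangular matrices as the set $R^3$ with the product
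$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
The construction below uses the classical way of multiplying two polynomials of degree less than $f$ by evaluating them at $2f-1$ points.

\begin{prop}\label{prop:heisenberg}
Let $q=p^f$. If $\UT_3(\ff_q)$ acts in dimension $n$, then $n\ge(p-1)(2f-1)$. Conversely, if $p$ is odd and $p\ge 2f-1$, then $\UT_3(\ff_q)$ embeds into $\Cr_n$ for $n=(p-1)(2f-1)$.
\end{prop}
\begin{proof}
The centre $C\simeq\ff_q$ of $\UT_3(\ff_q)$ has rank $f$ and index $q^2$. Every non-central element $h$ is conjugate to all elements of $hC$. As in the proof of Proposition~\ref{prop:radical}, it follows that every non-zero character of $C$ has index $q=p^f$. Theorem~\ref{th:inequality} with $r=j=f$ gives the first claim.

For the converse put $k=2f-1$. Since $p$ is odd, we have $\zz[\zeta]/(\zeta-1)^2\simeq\ff_p[t]/(t^2)$, where $\zeta$ corresponds to $1+t$. Hence the subgroup $P_1\subset T\rtimes\mu_p$ from the proof of Theorem~\ref{th:structure} is isomorphic to $\UT_3(\ff_p)$. Its centre lies in $T$ and is fixed by $\mu_p$.

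Let $G\subset\UT_3(\ff_p[x])$ be the subgroup of the triples $(a,b,c)$ with $\deg a<f$, $\deg b<f$ and $\deg c<k$. Evaluation at $k$ distinct elements of $\ff_p$ gives an embedding
$$G\hookrightarrow\UT_3(\ff_p)^k\subset T^k\rtimes\mu_p^k.$$
Reduction modulo an irreducible polynomial of degree $f$ gives a surjection $G\to\UT_3(\ff_q)$. Its kernel $N$ consists of triples of the form $(0,0,c)$. So $N$ is a finite subgroup of $T^k$ which is fixed by $\mu_p^k$, and $\UT_3(\ff_q)=G/N$ embeds into $(T^k/N)\rtimes\mu_p^k$. The last group acts faithfully on the torus $T^k/N$, which is a rational variety of dimension $(p-1)k$.
\end{proof}

\end{document}
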